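# SDP Achieves the Spectral Threshold in $K$-Means Clustering, with an Exact Error Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Peng–Wei semidefinite relaxation (SDP) of $K$-means for $n$ observations from a mixture of $K$ spherical Gaussians in $\mathbb R^p$, when $p/n\to\gamma$ and the distances between the centers stay fixed. Existing guarantees require a large or diverging separation. We prove, for every $K$ and $\gamma$, that the SDP solution is correlated with the true partition if and only if the signal exceeds the threshold of principal component analysis. For two clusters of equal weight and $\gamma\ge1/2$, we determine the solution at every separation above this threshold. Up to a vanishing Frobenius error, it is given by a box-constrained quadratic program, and its misclustering proportion converges to $\Phi(-s)$, where $s$ is specified by two scalar equations. For $\gamma<1/2$ the same formula holds under an explicit inequality, which we verify near the threshold and at large separation.

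## 1 Introduction

Consider the clustering problem with observations
$$X_i=\mu_{z_i}+\epsilon_i\in\mathbb R^p,\qquad i=1,\dots,n,\tag{1}$$
where the labels $z_i$ are i.i.d. with $K$ possible values and the $\epsilon_i\sim N(0,I_p)$ are independent of each other and of the labels. Let $X$ have rows $X_i^\top$, and put $A=XX^\top/n$. Minimizing the $K$-means criterion is NP-hard in general, and its standard convex relaxation, due to Peng and Wei [22], is
$$\max_{Z}\ \langle A,Z\rangle\quad\text{subject to}\quad Z\succeq0,\quad Z_{ij}\ge0,\quad Z\mathbf 1=\mathbf 1,\quad \operatorname{Tr}Z=K.\tag{2}$$
A maximizer $\widehat Z$ estimates $Z^*$, the orthogonal projection onto the span of the cluster indicators.

The behavior of (2) is well understood when the signal is strong. Exact recovery was studied in [1, 14, 16], and its sharp cutoff was found in [8]. For partial recovery, following [18], exponential error bounds were obtained in [13] and, for a related SDP, in [10]. These bounds require the signal-to-noise ratio to exceed an unspecified constant. Very recently, Chen and Yang [7] identified the sharp constant in the exponent as the signal-to-noise ratio diverges.

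Much less is known when the separation is fixed and $p/n\to\gamma\in(0,\infty)$. Let $\theta^2$ be the largest eigenvalue of the between-cluster covariance matrix. Principal component analysis (PCA) carries information about the labels exactly when $\theta^2>\sqrt\gamma$, and the errors of PCA and of the Bayes estimator are known [3, 15, 17]. For the Max-Cut type SDP of $\mathbb Z_2$ synchronization, the threshold was located in [20] and the error was predicted by the cavity method in [21]. The program (2) is of a different kind, since it has a free diagonal and order $n^2$ inequality constraints. To our knowledge, two questions about it have remained open. Does it work down to the spectral threshold? What is its error at a given separation?

We answer the first question affirmatively for every $K$ and $\gamma$ (Theorem 4.1). We answer the second for two clusters of equal weight, where we may write $X_i=z_i\mu+\epsilon_i$ with $z_i$ uniform on $\{-1,1\}$ and $\|\mu\|=\theta$. Set $\lambda=(1+\sqrt\gamma)^2$, and consider
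$$\max_v\ v^\top(A-\lambda I)v\quad\text{subject to}\quad v\in[-1,1]^n,\quad \mathbf 1^\top v=0.\tag{3}$$
Let $\widehat z$ be the sign vector of a leading eigenvector of $\widehat Z-\mathbf 1\mathbf 1^\top/n$. Let $\ell(\widehat z,z)$ be the proportion of wrong labels, minimized over a global sign.

**Theorem 1.1.** *Assume $p/n\to\gamma\ge1/2$ and $\theta^2>\sqrt\gamma$. The equations (6) below have a unique solution $(s,L)\in(0,\infty)^2$. For any maximizers $\widehat Z$ of (2) and $\widehat v$ of (3),*
$$\Big\|\widehat Z-\frac{\mathbf 1\mathbf 1^\top+\widehat v\widehat v^\top}{n}\Big\|_{\rm F}\to0\qquad\text{and}\qquad \ell(\widehat z,z)\to\Phi(-s)$$
*in probability.*

For $\gamma<1/2$ we obtain the same conclusions under the scalar inequality (7). We verify it when $\theta^2$ is close to $\sqrt\gamma$ and when $\theta$ is large. We do not determine the error for the remaining values of $\theta$ in that case, nor for unequal weights or $K\ge3$.

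The reason for (3) is that the trace constraint nearly disappears in high dimension. Any unused trace can be spread over many eigenvectors at the edge of the noise spectrum. It earns $\lambda$ per unit there and changes each entry of $Z$ by only $o(1/n)$. What remains is a penalized problem, and we show that it is solved by a fixed point of a coordinatewise clipping map.

Several ingredients come from earlier work. Gao and Zhang [12] describe an SDP solution through a coordinatewise fixed-point equation and compare its factor $V$ with a lifted vector $va^\top$. We use this comparison with a random $v$ in place of the true signal. Projectors onto the top of the spectrum are used as feasible points in [4, 20]. Our use of the nonnegativity constraints corresponds to the blockwise rank-one dual variable of [8, 14, 16]. Approximate message passing (AMP) is used to analyze optimization problems in [6, 9, 19].

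**Paper Organization.** Section 2 treats two clusters, and Section 3 compares the error formula with two benchmarks. Section 4 gives the threshold for general $K$. The proofs are in Section 5.

**Notation.** We write $g$ for a standard normal variable, with density $\phi$ and distribution function $\Phi$. The clipping function is $T_L(y)=\max(-L,\min(y,L))$. Scalar functions act entrywise on vectors. For $u\in\mathbb R^n$ we write $\bar u=u/\sqrt n$. Limits of random quantities, including $o(1)$ terms, are in probability as $n\to\infty$ with all other parameters fixed. "With high probability" means with probability tending to one.

## 2 Main Results

### 2.1 Problem Settings

A matrix $Z$ is feasible for (2) if and only if $U=Z-\bar{\mathbf 1}\bar{\mathbf 1}^\top$ satisfies
$$U\succeq0,\qquad U\mathbf 1=0,\qquad U_{ij}\ge-1/n,\qquad \operatorname{Tr}U=K-1.$$
We write $\widehat U=\widehat Z-\bar{\mathbf 1}\bar{\mathbf 1}^\top$. The maximizers of (2) and (3) do not change under translations or rotations of the data.

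In this section $K=2$ and the weights are equal. After a rotation, $\mu=\theta e_1$. The first column of $X$ is then a vector $x$ with i.i.d. entries distributed as $\theta z_1+g$, and
$$A=\bar x\bar x^\top+W,\qquad W=GG^\top,\tag{4}$$
where $G\in\mathbb R^{n\times(p-1)}$ has i.i.d. $N(0,1/n)$ entries and is independent of $(x,z)$.

For $s\ge0$ and $L>0$, define
$$T=T_L(s+g),\qquad \eta=(|s+g|-L)_+,\qquad \rho=\mathbb P(|s+g|<L).$$
Let $\kappa$ be the larger root of $(\kappa+\rho)(\kappa+\gamma)=\lambda\kappa$. With $P=1-\rho$, it equals
$$\kappa=\sqrt\gamma+\frac P2+\sqrt{P(\gamma+\sqrt\gamma)+\frac{P^2}4}\ \in\ (\sqrt\gamma,\,1+2\sqrt\gamma).\tag{5}$$
The equations that determine the error are
$$\theta^2\,\mathbb ET=\kappa s,\qquad \gamma\,\mathbb ET^2=\kappa^2\Big(1-\frac{s^2}{\theta^2}\Big).\tag{6}$$
A *solution* always means one with $s>0$. For a solution, put
$$c=\kappa+\rho,\qquad \tau=c/L,\qquad \nu=\tau\,\mathbb E\eta.$$
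We call the solution *stable* if
$$c\operatorname{Var}(\eta)<\sqrt\lambda\,L\,\mathbb E\eta.\tag{7}$$

**Lemma 2.1.** *Assume $\theta^2>\sqrt\gamma$. Then (6) has a solution. Every solution is stable if $\gamma\ge1/2$. For any fixed $\gamma>0$, every solution is stable if $\theta^2$ is sufficiently close to $\sqrt\gamma$ or sufficiently large.*

### 2.2 A Comparison Lemma

Apart from the centering constraint, the first-order condition of (3) is the fixed-point equation
$$v=T_1\big(v+(A-\lambda I)v\big).$$
Equivalently, $r=(A-\lambda I)v$ satisfies $r_iv_i=|r_i|$ for every $i$. We first construct an approximate fixed point whose distribution is known.

**Lemma 2.2.** *Let $(s,L)$ solve (6). For every $\delta>0$ there are random vectors $v\in[-1,1]^n$ and $r\in\mathbb R^n$ with the following properties.*

1. *We have $r_iv_i=|r_i|$ for all $i$, and $\|(A-\lambda I)\bar v-\bar r\|\le\delta$ with high probability.*
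2. *The empirical distribution of $(z_i,v_i,r_i)$ converges in the Wasserstein distance $W_2$ to the law of $\big(z_1,\ T_L(y)/L,\ \tau(y-T_L(y))\big)$, where $y=sz_1+g$ with $g$ independent of $z_1$. Moreover, $\bar x^\top\bar v\to\tau s/\theta>0$.*
3. *For each diagonal matrix $S$ of signs, $(|r|,W)$ and $(|r|,SWS)$ have the same law.*

Next we compare every feasible matrix with this vector. Define
$$\mathcal U=\{U\succeq0:\ U\mathbf 1=0,\ U_{ij}\ge-1/n,\ \operatorname{Tr}U\le1\}.$$
This set contains both $\widehat U$ and $\widehat v\widehat v^\top/n$. Given $U=VV^\top\in\mathcal U$, decompose
$$V=\bar va^\top+\Xi,\qquad a=\frac{V^\top\bar x}{\bar v^\top\bar x},\qquad\text{so that}\quad \bar x^\top\Xi=0.$$
Put $H_\delta=(\lambda+\delta)I-W$, which is positive definite with high probability, and let $\mathcal E=\langle H_\delta,\Xi\Xi^\top\rangle$.

**Lemma 2.3.** *Let $(s,L)$ be a stable solution. There are constants $C,c_0>0$, depending only on $(\theta,\gamma,s,L)$, with the following property. For each $\delta\in(0,1)$, with $v,r$ from Lemma 2.2, it holds with high probability for all $U\in\mathcal U$ that $\|a\|+\|\Xi\|_{\rm F}\le C$ and*
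$$\big|\langle A-\lambda I,U\rangle-\nu\|a\|^2\big|\le C\big(\mathcal E+\|\Xi^\top\bar r\|+\delta\big),\tag{8}$$
$$\langle A-\lambda I,U\rangle\le\nu-c_0\big(\mathcal E+\|\Xi^\top\bar r\|^2\big)+C\delta.\tag{9}$$

The value $\nu$ is attained up to $O(\delta)$. By (8) and (9), a maximizer therefore has $\|a\|\approx1$, and its residual $\Xi$ lies near the spectral edge of $W$. Vectors in that part of the spectrum have Gaussian tails. We will see that the constraints $U_{ij}\ge-1/n$ then prevent $\Xi$ from concentrating on any single direction.

### 2.3 Exact Error of SDP

**Theorem 2.1.** *Assume $p/n\to\gamma\in(0,\infty)$ and $\theta^2>\sqrt\gamma$, and let $(s,L)$ be a stable solution of (6). For any maximizers $\widehat Z$ of (2) and $\widehat v$ of (3),*
$$\|\widehat U-\widehat v\widehat v^\top/n\|_{\rm F}\to0.$$
*After a choice of the global sign of $\widehat v$, the empirical distribution of $z_i\widehat v_i$ converges to the law of $T/L$. Furthermore,*
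$$\ell(\widehat z,z)\to\Phi(-s),\qquad \|\widehat Z-Z^*\|_{\rm F}^2\to1-2\frac{(\mathbb ET)^2}{L^2}+\frac{(\mathbb ET^2)^2}{L^4},\qquad \langle A,\widehat U\rangle\to\lambda+\nu.$$

The law of $T/L$ has atoms of mass $\Phi(s-L)$ at $1$ and $\Phi(-s-L)$ at $-1$, and these determine $(s,L)$. Hence there is at most one stable solution, and Theorem 1.1 follows from Lemma 2.1 and Theorem 2.1.

The relaxation is far from tight in this regime. We have $\operatorname{Tr}\widehat U=1$, whereas $\|\widehat v\|^2/n\to\mathbb ET^2/L^2<1$. The difference $\widehat U-\widehat v\widehat v^\top/n$ thus has trace bounded away from zero and vanishing Frobenius norm, so the rank of $\widehat Z$ tends to infinity.

## 3 Implications on PCA and Supervised Classification

Eliminating $\kappa$ from (6) gives
$$s^2=\frac{\theta^4}{\theta^2+\gamma\,\mathbb ET^2/(\mathbb ET)^2}.\tag{10}$$
Two familiar quantities have this form. Without clipping, the ratio $\mathbb ET^2/(\mathbb ET)^2$ equals $1+s^{-2}$. Then (10) becomes $s^2=(\theta^4-\gamma)/(\theta^2+\gamma)$, the value for PCA. If the ratio is replaced by one, we obtain
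$$s_0^2=\frac{\theta^4}{\theta^2+\gamma}.$$
The number $\Phi(-s_0)$ is the limiting Bayes error for one label when all the other labels are revealed and $\mu$ has a uniformly random direction; see the calculation in [13]. The SDP matches this supervised benchmark as the separation grows.

**Corollary 3.1.** *Fix any $\gamma>0$. As $\theta\to\infty$, the limiting error of the SDP satisfies $\Phi(-s)/\Phi(-s_0)\to1$.*

In this model, the bound of [7] identifies the logarithm of the error as $-(1+o(1))s_0^2/2$. Corollary 3.1 identifies the error itself up to a factor $1+o(1)$, with the limit in $n$ taken first.

## 4 SDP for $K$ Clusters

We return to (1) with a fixed $K\ge2$, fixed weights $\pi_k>0$, and fixed distances $\|\mu_k-\mu_l\|$. Translate the centers so that $\sum_k\pi_k\mu_k=0$. Then $\theta^2$ is the largest eigenvalue of $\Sigma=\sum_k\pi_k\mu_k\mu_k^\top$.

Every feasible $Z$ satisfies $1\le\langle Z,Z^*\rangle\le K$. The lower bound is attained by matrices that carry no information about the labels, and the upper bound by $Z^*$.

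**Theorem 4.1.** *Assume $p/n\to\gamma\in(0,\infty)$, and let $\widehat Z$ be any maximizer of (2).*

1. *If $\theta^2\le\sqrt\gamma$, then $\langle\widehat Z,Z^*\rangle\to1$ and $\langle A,\widehat U\rangle\to(K-1)\lambda$.*
2. *If $\theta^2>\sqrt\gamma$, there is a constant $c_1>0$ such that $\langle\widehat Z,Z^*\rangle\ge1+c_1$ with high probability.*

For two clusters of equal weight, $\theta^2=\sqrt\gamma$ is also the information-theoretic threshold [15, 17]. For a balanced mixture with more clusters and random centers, it is conjectured to be the threshold for efficient algorithms [15].

## 5 Proofs

### 5.1 Some Auxiliary Lemmas

In the first four lemmas, $G$ is an $n\times p'$ matrix with i.i.d. $N(0,1/n)$ entries and $p'/n\to\gamma$. As before, $W=GG^\top$ and $H_\delta=(\lambda+\delta)I-W$.

**Lemma 5.1.** *We have $\|W\|_{\rm op}\to\lambda$. For small $\varepsilon>0$, the $\lfloor\varepsilon n\rfloor$th largest eigenvalue of $W$ converges to some $\lambda_\varepsilon<\lambda$, and $\lambda_\varepsilon\to\lambda$ as $\varepsilon\to0$.*

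*Let $\psi_\delta\in(0,\lambda^{-1/2})$ solve $1/\psi+\gamma/(1-\psi)=\lambda+\delta$. For any unit vectors $y_1,\dots,y_n$ independent of $G$,*
$$\max_j|y_j^\top H_\delta^{-1}y_j-\psi_\delta|\to0.$$
*As $\delta\to0$, we have $\psi_\delta\to\lambda^{-1/2}$ and $\delta/(1-\sqrt\lambda\,\psi_\delta)\to0$.*

*Proof.* The eigenvalue statements and the limit $n^{-1}\operatorname{Tr}H_\delta^{-1}\to\psi_\delta$ are the Marchenko–Pastur law and the convergence of the largest eigenvalue [2]. The eigenvectors of $W$ are Haar distributed, so concentration on the sphere gives the claim for the $y_j$. Finally, the function $1/\psi+\gamma/(1-\psi)$ has its minimum $\lambda$ on $(0,1)$ at $\psi=\lambda^{-1/2}$. Hence $\delta=O((\lambda^{-1/2}-\psi_\delta)^2)$. ∎

**Lemma 5.2.** *For every $\delta>0$, with high probability there is a matrix $J\succeq0$ with*
$$J\mathbf 1=0,\qquad \operatorname{Tr}J=1,\qquad \langle W,J\rangle\ge\lambda-\delta,\qquad \max_{i\ne j}|J_{ij}|=o(1/n).$$

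*Proof.* The compression of $W$ to $\mathbf 1^\perp$ is again a Wishart matrix. Let $\Pi_0$ project onto its top $k=\lfloor\varepsilon n\rfloor$ eigenvectors, and put $J=\Pi_0/k$. For small $\varepsilon$, Lemma 5.1 gives $\langle W,J\rangle\ge\lambda-\delta$.

The range of $\Pi_0$ is a uniformly random subspace of $\mathbf 1^\perp$. Thus, for a fixed unit vector $y\in\mathbf 1^\perp$,
$$y^\top\Pi_0y=\frac k{n-1}\Big(1+O\big(\sqrt{\log n/k}\big)\Big)$$
with probability at least $1-n^{-3}$. Polarization and a union bound give $\max_{i\ne j}|J_{ij}|=O(n^{-1}\sqrt{\log n/k})$. ∎

**Lemma 5.3.** *Fix $R\ge1$. Let $F_R(y)=\min\{(y-R)_+,1\}$, $\alpha=\mathbb EF_R(g)$ and $\beta=\mathbb E[gF_R(g)]$, so that $\beta\ge R\alpha>0$. For every $\zeta>0$, the following holds with high probability if $\varepsilon$ is small enough. Let $\Pi$ project onto the top $\lfloor\varepsilon n\rfloor$ eigenvectors of $W$. For every unit vector $\xi$ in its range, $f=F_R(\sqrt n\,\xi)/\sqrt n$ satisfies*
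$$|\bar{\mathbf 1}^\top f-\alpha|\le\zeta,\qquad \|\Pi f-\beta\xi\|\le\zeta.$$

*Proof.* The range of $\Pi$ is uniformly distributed. We may realize it as the column span of an $n\times k$ standard Gaussian matrix $\Gamma$, with $k=\lfloor\varepsilon n\rfloor$. With high probability, all singular values of $\Gamma/\sqrt n$ are within $2\sqrt\varepsilon$ of one.

For unit vectors $b,b'\in\mathbb R^k$, the averages
$$\frac1n\sum_iF_R\big((\Gamma b)_i\big),\qquad \frac1n\sum_iF_R\big((\Gamma b)_i\big)(\Gamma b')_i$$
have i.i.d. sub-Gaussian summands, with means $\alpha$ and $\beta b^\top b'$. On the event above, both are $O(1)$-Lipschitz in $(b,b')$. A union bound over a $\sqrt\varepsilon$-net shows that they are uniformly within $O(\sqrt{\varepsilon\log(1/\varepsilon)})$ of their means.

Every unit vector in the range of $\Pi$ is within $2\sqrt\varepsilon$ of $\Gamma b/\sqrt n$ for some unit $b$. Therefore $\bar{\mathbf 1}^\top f-\alpha$ and $f^\top\xi'-\beta\xi^\top\xi'$ are $O(\sqrt{\varepsilon\log(1/\varepsilon)})$, uniformly over unit $\xi,\xi'$ in that range. Take the supremum over $\xi'$. ∎

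We use the following case of the state evolution theorem for AMP.

**Lemma 5.4** ([5, Lemma 1]; see also [11, Section 2.2]). *Let $x\in\mathbb R^n$ have i.i.d. entries with finite moments of all orders. Let $w^0\in\mathbb R^{p'}$ have i.i.d. centered Gaussian entries. Assume that $x,w^0,G$ are independent. Fix $m,b>0$ and a nonconstant piecewise linear function $F$ with finitely many pieces. Starting from $v^{-1}=0$, define*
$$h^k=Gw^k-\frac{p'}n\,b\,v^{k-1},\qquad v^k=F(mx+h^k),\qquad w^{k+1}=b\,(G^\top v^k-\chi_kw^k),\tag{11}$$
*where $\chi_k=n^{-1}\sum_iF'(mx_i+h_i^k)$. For every fixed $k$, the empirical distribution of $(x_i,h_i^0,\dots,h_i^k)$ converges in $W_2$ to the law of $(x_1,N_0,\dots,N_k)$. Here $(N_j)$ is a centered Gaussian sequence independent of $x_1$, and*
$$\mathbb EN_jN_l=\lim\frac{\langle w^j,w^l\rangle}n,\qquad \mathbb EN_{j+1}N_{l+1}=\gamma b^2\,\mathbb E\big[F(mx_1+N_j)F(mx_1+N_l)\big].$$

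The last lemma is needed only to verify (7).

**Lemma 5.5.** *Let $f\ge0$ be $1$-Lipschitz, with $E=\mathbb Ef(g)>0$ and $D=\operatorname{Var}f(g)$. Then $D\le1$ and*
$$D^2/E^2+0.6D<1.\tag{12}$$
*If $E\le0.12$, then also $D<0.963E$.*

*Proof.* The bound $D\le1$ is the Gaussian Poincaré inequality.

*Reduction to one parameter.* By Gaussian isoperimetry, we may replace $f$ by a nondecreasing $1$-Lipschitz function with the same law. Choose $t$ such that $f_t(y)=(y+t)_+$ has mean $E$. The difference $f-f_t$ is nonnegative on $(-\infty,-t]$, is nonincreasing afterwards, and has mean zero. Since $f+f_t$ is nondecreasing, $\mathbb E[(f-f_t)(f+f_t)]\le0$. It therefore suffices to treat $f_t$, whose mean and variance are
$$E_t=t\Phi(t)+\phi(t),\qquad D_t=\Phi(t)-E_tE_{-t}.$$
Both are increasing, with derivatives $\Phi(t)$ and $2E_t\Phi(-t)$. The ratios $E_t/\Phi(t)$ and $M_t=\mathbb Ef_t^2/E_t=t+\Phi(t)/E_t$ are increasing as well. Indeed, they are the means of the densities on $(0,\infty)$ proportional to $e^{ty-y^2/2}$ and $ye^{ty-y^2/2}$. We use the following values, rounded to four decimals.

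| $t$ | $-0.8$ | $-0.5$ | $0$ | $0.5$ | $1$ |
|---|---|---|---|---|---|
| $E_t$ | 0.1202 | 0.1978 | 0.3989 | 0.6978 | 1.0833 |
| $D_t$ | 0.1012 | 0.1705 | 0.3408 | 0.5534 | 0.7511 |
| $M_t$ | 0.9624 | 1.0599 | | | |
| $dD/dE$ | | | 0.7979 | 0.6227 | 0.4086 |

*The range $t\le-0.5$.* We have $D_t/E_t=M_t-E_t$. For $t\le-0.8$, this ratio is below $0.963$ and $D_t<0.102$. For $-0.8\le t\le-0.5$, it is below $0.94$ and $D_t<0.171$. Both cases give (12), and the first also gives the last assertion.

*The range $t\ge-0.5$.* The slope $dD/dE=2E_t\Phi(-t)/\Phi(t)$ has logarithmic derivative
$$\frac{\Phi(t)}{E_t}-\frac{\phi(t)}{\Phi(t)\Phi(-t)}<1.56-4\phi(0)<0.$$
Here we used $4\Phi(t)\Phi(-t)\le e^{-t^2/2}$, which follows by comparing the planar Gaussian measures of a square and its inscribed disc. So $D$ is a concave function of $E$ in this range. Its tangents at $t=0,0.5,1$ give
$$D\le\min\{0.023+0.798E,\ \ 0.119+0.623E,\ \ 0.309+0.409E,\ \ 1\}.$$
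Consequently $(E,D)$ lies below the broken line through
$$(0.19,\,0.175),\quad(0.55,\,0.462),\quad(0.885,\,0.671),\quad(1.68,\,1),$$
continued horizontally to the right. At these four points the left side of (12) is at most $0.983$. Inequality (12) says $E>D/\sqrt{1-0.6D}$, and the right side is convex and increasing on $[0,1]$. Hence (12) holds on and below the whole line. ∎

### 5.2 Proof of Lemma 2.2

We run (11) from a stationary initialization and show that the iterates converge.

**Step 1: Choice of parameters.** Set
$$b=\frac c\kappa,\qquad \chi=\frac\rho c,\qquad m=\frac{\tau s}\theta,\qquad q=\frac{\mathbb ET^2}{L^2},\qquad F(y)=\frac{T_c(y)}c.$$
Then $b=1/(1-\chi)$. The equation for $\kappa$ and the two equations in (6) become, respectively,
$$c=\lambda-\gamma b,\qquad \frac{\theta\,\mathbb ET}L+m\chi=m,\qquad \tau^2=m^2+\gamma b^2q.\tag{13}$$
Let $w^0$ have independent $N(0,b^2q)$ entries, independent of the data. Define $v^k$ by (11), and put $r^k=mx+h^k-cv^k$. By the definition of $F$, we have $|v_i^k|\le1$ and $r_i^kv_i^k=|r_i^k|$.

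**Step 2: Distribution of the iterates.** Given $x$, the labels are independent of all iterates. So $z$ may be included in the empirical distributions of Lemma 5.4.

We have $\operatorname{Var}N_0=\gamma b^2q$. If $\operatorname{Var}N_k=\gamma b^2q$, then (13) shows that $mx_1+N_k=\tau y$, where $y$ has the law of $sz_1+g$ given $z_1$. Hence $F(mx_1+N_k)=T_L(y)/L$ has second moment $q$, and $\operatorname{Var}N_{k+1}=\gamma b^2q$.

By induction, $(z,v^k,r^k)$ has the limit law stated in property 2 for every $k$, and $\chi_k\to\chi$. Gaussian integration by parts and (13) give
$$\bar x^\top\bar v^k\to\theta\,\mathbb ET/L+m\chi=m.$$

**Step 3: Contraction.** If $N,N'$ are jointly centered Gaussian with equal variances and $f$ is Lipschitz, then
$$\mathbb E\big(f(N)-f(N')\big)^2\le\mathbb E[f'(N)^2]\ \mathbb E(N-N')^2.$$
This follows from the Hermite expansion and the bound $1-t^j\le j(1-t)$ for $|t|\le1$.

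Let $\Delta_k=\mathbb E(N_{k+1}-N_k)^2=\lim\|w^{k+1}-w^k\|^2/n$. Applying the inequality conditionally on $x_1$, we obtain for $k\ge1$
$$\Delta_k=\gamma b^2\lim\|\bar v^k-\bar v^{k-1}\|^2\le\gamma b^2\frac\rho{c^2}\Delta_{k-1}=\frac{\gamma\rho}{\kappa^2}\Delta_{k-1}.$$
By (5), $\gamma\rho/\kappa^2<1$. Therefore $\Delta_k\to0$ as $k\to\infty$.

**Step 4: The residual.** By (4), (11) and (13),
$$(A-\lambda I)v^k-r^k=(\bar x^\top\bar v^k-m)x+G(G^\top v^k-w^k)+b\Big(\frac{p-1}nv^{k-1}-\gamma v^k\Big),$$
$$G^\top v^k-w^k=(1-\chi)(w^{k+1}-w^k)+(\chi_k-\chi)w^k.$$
The norm of the residual, divided by $\sqrt n$, is thus $O(\sqrt{\Delta_k})+o(1)$. Taking $(v,r)=(v^k,r^k)$ with a large fixed $k$ proves properties 1 and 2.

Finally, replacing $(x,G)$ by $(Sx,SG)$ preserves the joint law of the inputs. Since $F$ is odd, it changes $(h^k,v^k,r^k,w^k)$ into $(Sh^k,Sv^k,Sr^k,w^k)$. This proves property 3. ∎

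### 5.3 Proof of Lemma 2.3

All constants below are independent of $\delta$, and all estimates are uniform in $U\in\mathcal U$.

**Step 1: Some limits.** Put $\nu_n=\bar v^\top\bar r=\bar{\mathbf 1}^\top|\bar r|$ and $u=|r|-\nu\mathbf 1$. The limit law of $(v_i,r_i)$ is invariant under a common change of sign. Lemma 2.2 therefore gives
$$\nu_n\to\nu,\qquad \bar u^\top\bar v\to0,\qquad \|\bar u\|^2\to\tau^2\operatorname{Var}(\eta),\qquad \|\bar u\|_\infty\to0.$$
The last limit follows from the uniform square integrability implied by $W_2$ convergence.

Although $u$ depends on $W$, we claim that
$$\bar u^\top H_\delta^{-1}\bar u\to\psi_\delta\,\tau^2\operatorname{Var}(\eta).\tag{14}$$
Work on the event $\|W\|_{\rm op}\le\lambda+\delta/2$, which is unchanged by $W\mapsto SWS$. By property 3, the left side of (14) has the same law as $\bar u^\top SH_\delta^{-1}S\bar u$, where $S$ has independent uniform signs on its diagonal. Given $(u,W)$, this variable has mean $\sum_i\bar u_i^2(H_\delta^{-1})_{ii}$. Its conditional variance is
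$$2\sum_{i\ne j}\bar u_i^2\bar u_j^2(H_\delta^{-1})_{ij}^2\le2\|\bar u\|_\infty^2\|\bar u\|^2(2/\delta)^2\to0.$$
Lemma 5.1, applied to the coordinate vectors, now gives (14).

**Step 2: Decomposition of the objective.** Since $\|V\|_{\rm F}\le1$ and $\bar x^\top\bar v\to m>0$, the quantities $\|a\|$, $\|\Xi\|_{\rm F}$ and $\mathcal E$ are bounded by a constant. Because $\bar x^\top\Xi=0$,
$$\langle A-\lambda I,\Xi\Xi^\top\rangle=\langle W-\lambda I,\Xi\Xi^\top\rangle=-\mathcal E+O(\delta).$$
Expanding $VV^\top$ and using property 1, we get
$$\langle A-\lambda I,U\rangle=\nu_n\|a\|^2+2a^\top\Xi^\top\bar r-\mathcal E+O(\delta).\tag{15}$$
This implies (8).

**Step 3: The nonnegativity constraints.** The matrix $Z=\bar{\mathbf 1}\bar{\mathbf 1}^\top+U$ has nonnegative entries. Writing $\bar r_\pm$ for the positive and negative parts of $\bar r$, we have
$$0\le4\bar r_+^\top Z\bar r_-=|\bar r|^\top Z|\bar r|-\bar r^\top Z\bar r.$$
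Since $V^\top\mathbf 1=0$, it follows that
$$\|V^\top\bar r\|^2\le\nu_n^2+\|V^\top\bar u\|^2.\tag{16}$$
Define
$$\vartheta=\frac{\tau^2\operatorname{Var}(\eta)}{\sqrt\lambda\,\nu}.$$
The stability condition (7) says exactly that $\vartheta<1$. By Step 1, the Cauchy–Schwarz inequality and $\psi_\delta<\lambda^{-1/2}$,
$$\|V^\top\bar u\|^2=\|\Xi^\top\bar u\|^2+o(1)\le(\bar u^\top H_\delta^{-1}\bar u)\,\mathcal E+o(1)\le\vartheta\nu\,\mathcal E+o(1).$$

**Step 4: Combining the bounds.** Substitute $V^\top\bar r=\nu_na+\Xi^\top\bar r$ into (16) and divide by $\nu_n$. This gives
$$\nu_n\|a\|^2+2a^\top\Xi^\top\bar r\le\nu+\vartheta\mathcal E-\nu^{-1}\|\Xi^\top\bar r\|^2+o(1).$$
Together with (15), this proves (9) with $c_0=\min(1-\vartheta,1/\nu)$. ∎

### 5.4 Proofs of Theorem 2.1 and Theorem 4.1

*Proof of Theorem 2.1.* Fix $\delta\in(0,1)$, and take $v,r$ from Lemma 2.2.

**Step 1: The optimal values.** The average $v_0$ of the entries of $v$ tends to zero. The vector $v'=(v-v_0\mathbf 1)/(1+|v_0|)$ is feasible for (3), and
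$$\bar v'^\top(A-\lambda I)\bar v'=\nu+O(\delta).$$
With $J$ from Lemma 5.2, the matrix
$$(1-\delta)\bar v'\bar v'^\top+\big(1-(1-\delta)\|\bar v'\|^2\big)J$$
has trace one and entries at least $-(1-\delta+o(1))/n$. It therefore belongs to $\mathcal U$ with high probability. Also $\langle A,J\rangle\ge\lambda-\delta$, because $A\succeq W$.

Hence both $U=\widehat U$ and $U=\widehat v\widehat v^\top/n$ satisfy $\langle A-\lambda I,U\rangle\ge\nu-C\delta$. Since $\delta$ is arbitrary, (9) gives $\langle A,\widehat U\rangle\to\lambda+\nu$. For either choice of $U$, (8) and (9) also give
$$\mathcal E\le C\delta,\qquad \big|\|a\|^2-1\big|\le C\sqrt\delta.\tag{17}$$

**Step 2: The residual has small operator norm.** Fix $R\ge1$, and let $\alpha,\beta$ be as in Lemma 5.3. Choose $\zeta$ with $(C+2)\zeta\le\alpha/2$, where $C$ bounds $\|\Xi\|_{\rm F}$. Then choose $\varepsilon$ and $\Pi$ as in that lemma. By Lemma 5.1, with high probability,
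$$\|(I-\Pi)\Xi\|_{\rm F}^2\le\frac{2\mathcal E}{\lambda-\lambda_\varepsilon}.$$
By (17), we can now choose $\delta$ so small that $\|(I-\Pi)\Xi\|_{\rm F}\le\alpha/2$, $\|a\|\le2$ and $|\|a\|^2-1|\le1/R$.

Let $\sigma=\|\Pi\Xi\|_{\rm op}$. Take unit vectors $\xi$ in the range of $\Pi$ and $\omega$ such that $\Xi^\top\xi=\sigma\omega$. Put $f_\pm=F_R(\pm\sqrt n\,\xi)/\sqrt n$. These vectors are nonnegative and have norm at most one. Since $|v_i|\le1$,
$$|\bar v^\top f_\pm|\le\bar{\mathbf 1}^\top f_\pm\le\alpha+\zeta.$$
We can write $V^\top f_\pm=\pm\beta\sigma\omega+d_\pm$, where
$$d_\pm=(\bar v^\top f_\pm)a+\Xi^\top(\Pi f_\pm\mp\beta\xi)+\Xi^\top(I-\Pi)f_\pm.$$
By Lemma 5.3, $\|d_\pm\|\le2(\alpha+\zeta)+C\zeta+\alpha/2\le3\alpha$. Nonnegativity of the entries of $\bar{\mathbf 1}\bar{\mathbf 1}^\top+U$ then yields
$$0\le f_+^\top(\bar{\mathbf 1}\bar{\mathbf 1}^\top+U)f_-\le4\alpha^2-\beta^2\sigma^2+6\alpha\beta\sigma+9\alpha^2.$$
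Thus $\sigma\le8\alpha/\beta\le8/R$. Since $\alpha\le\Phi(-R)\le1/R$, we obtain $\|\Xi\|_{\rm op}\le9/R$.

**Step 3: Conclusion.** For both choices of $U$, with high probability,
$$\|U-\bar v\bar v^\top\|_{\rm F}\le\big|\|a\|^2-1\big|+2\|a\|\|\Xi\|_{\rm op}+\|\Xi\|_{\rm op}\|\Xi\|_{\rm F}\le C'/R.$$
Here $R$ is arbitrary, and the limit law of $(z_i,v_i)$ does not depend on $\delta$. This proves $\|\widehat U-\widehat v\widehat v^\top/n\|_{\rm F}\to0$.

We have $\|\bar v\|^2\to q>0$. By the Davis–Kahan theorem, $\widehat v/\sqrt n$ and $\sqrt q$ times a leading unit eigenvector of $\widehat U$ are both within $O(1/R)$ of $\pm\bar v$. This gives the limit law $T/L$ for $z_i\widehat v_i$. That law has no atom at zero, so
$$\ell(\widehat z,z)\to\mathbb P(T<0)=\Phi(-s).$$
Finally, $\|Z^*-\bar{\mathbf 1}\bar{\mathbf 1}^\top-\bar z\bar z^\top\|_{\rm F}\to0$ and $\|\bar v\bar v^\top-\bar z\bar z^\top\|_{\rm F}^2\to q^2-2(\mathbb ET/L)^2+1$. This gives the limit of $\|\widehat Z-Z^*\|_{\rm F}^2$. ∎

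*Proof of Theorem 4.1.* Rotate the centers into the first $K-1$ coordinates, with $e_1$ a leading eigenvector of $\Sigma$. Then $A=YY^\top+W$, where $\sqrt n\,Y$ consists of the first $K-1$ columns of $X$. The Wishart matrix $W$ is independent of $Y$ and the labels, and $\|Y^\top Y\|_{\rm op}\to1+\theta^2$. Write $\widehat U=VV^\top$ and $Z^*=QQ^\top$, where the columns of $Q$ are the normalized cluster indicators. Then
$$\langle\widehat Z,Z^*\rangle-1=\|Q^\top V\|_{\rm F}^2.$$

Suppose first that $\theta^2\le\sqrt\gamma$, that is, $1+\theta^2\le\sqrt\lambda$. Fix $\delta>0$ and put $\mathcal E_0=\langle H_\delta,\widehat U\rangle$, which is nonnegative and bounded with high probability. Lemma 5.1, polarization and the Cauchy–Schwarz inequality give
$$\|Y^\top V\|_{\rm F}^2\le\sqrt\lambda\,\psi_\delta\mathcal E_0+o(1),\qquad \|Q^\top V\|_{\rm F}^2\le\psi_\delta\mathcal E_0+o(1).$$
The matrix $(K-1)J$ of Lemma 5.2 is feasible. Hence
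$$(K-1)(\lambda-\delta)\le\langle A,\widehat U\rangle\le(K-1)(\lambda+\delta)-(1-\sqrt\lambda\,\psi_\delta)\mathcal E_0+o(1).$$
In particular, $\mathcal E_0\le2K\delta/(1-\sqrt\lambda\,\psi_\delta)+o(1)$. Letting $\delta\to0$ and using Lemma 5.1 proves part 1.

Now suppose that $\theta^2>\sqrt\gamma$. Fix $\delta>0$ with $t=(1+\theta^2)\psi_\delta>1$. Let $\bar x$ be the first column of $Y$, and put $\xi=H_\delta^{-1}\bar x$. Then
$$\xi^\top(A-\lambda I)\xi\ge(\bar x^\top\xi)^2-\xi^\top H_\delta\xi\to t^2-t>0.$$
Given $x$, the law of $\xi$ is invariant under orthogonal maps that fix $x$. So $\xi$ is a bounded multiple of $\bar x$ plus a bounded multiple of a uniform unit vector in $x^\perp$. It follows that $\bar{\mathbf 1}^\top\xi\to0$, and that $n\sum_i\xi_i^4\le C$ with high probability.

Let $v$ be $T_R(\sqrt n\,\xi)$ minus its average. Then $|v_i|\le2R$ and $\|\bar v-\xi\|\le C/R+o(1)$. For a large fixed $R$, we therefore have $\bar v^\top(A-\lambda I)\bar v\ge(t^2-t)/2$ with high probability. The matrix
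$$\frac{\bar v\bar v^\top}{8R^2}+\Big(K-1-\frac{\|\bar v\|^2}{8R^2}\Big)J$$
is feasible. Taking the tolerance in Lemma 5.2 small enough gives $\langle A,\widehat U\rangle\ge(K-1)\lambda+c_2$ for some constant $c_2>0$.

On the other hand, write $X=M+N$, where $M=QQ^\top M$ is the matrix of centers and $N$ is the noise. We have $\|M\|_{\rm op}/\sqrt n\to\theta$ and $\|N\|_{\rm op}^2/n\to\lambda$. Therefore
$$\sqrt{\langle A,\widehat U\rangle}=\frac{\|X^\top V\|_{\rm F}}{\sqrt n}\le\sqrt{(K-1)\lambda}+\theta\|Q^\top V\|_{\rm F}+o(1).$$
So $\|Q^\top V\|_{\rm F}$ is bounded away from zero, which proves part 2. ∎

### 5.5 Proofs of Lemma 2.1 and Corollary 3.1

*Proof of Lemma 2.1.* **Existence.** For $s\ge0$, define
$$e(s,L)=\int_0^1\mathbb P(|us+g|<L)\,du.$$
This equals $\mathbb ET/s$ when $s>0$. As $L$ goes from $0$ to $\infty$, $e(s,L)$ increases strictly from $0$ to $1$, while $\kappa$ decreases from $1+2\sqrt\gamma$ to $\sqrt\gamma$. Since $\theta^2>\sqrt\gamma$, the equation $\theta^2e(s,L)=\kappa$ has a unique root $L(s)$, and this root is continuous in $s$.

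Along this curve, consider $\gamma\mathbb ET^2/\kappa^2+s^2/\theta^2-1$. It is positive at $s=\theta$. It is negative at $s=0$, because $\kappa^2>\gamma$ and $\mathbb ET_L(g)^2\le\mathbb E[gT_L(g)]=\rho<1$. Any zero in between solves (6).

**A sufficient condition for stability.** The equations (6) imply $\kappa^2=\gamma\mathbb ET^2+\kappa s\,\mathbb ET$. Since $(s+g)T=T^2+L\eta$, Gaussian integration by parts gives $s\,\mathbb ET+\rho=\mathbb ET^2+L\,\mathbb E\eta$. Combining these identities with $c(\kappa+\gamma)=\lambda\kappa$, we find
$$c=\frac\lambda c\,\mathbb ET^2+L\,\mathbb E\eta\le\frac{\lambda L^2}c+L\,\mathbb E\eta.$$
Write $E=\mathbb E\eta$ and $D=\operatorname{Var}(\eta)$. If (7) fails, then $L\le cD/(\sqrt\lambda\,E)$. Substituting this bound gives $1\le D^2/E^2+D/\sqrt\lambda$. Thus a solution is stable whenever
$$D^2/E^2+D/\sqrt\lambda<1.\tag{18}$$
The variable $\eta$ is a nonnegative $1$-Lipschitz function of $g$, so Lemma 5.5 applies. If $\gamma\ge1/2$, then $1/\sqrt\lambda<0.6$, and (18) follows from (12).

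**Near the threshold.** By (5) and (6), $\sqrt\gamma+P/2\le\kappa\le\theta^2$. As $\theta^2\downarrow\sqrt\gamma$, we get $P\to0$. Hence $L-s\to\infty$ and $E\to0$. The last assertion of Lemma 5.5 then gives (18).

**Large separation.** Let $\theta\to\infty$ with $\gamma$ fixed. Suppose that $s$ stays bounded along a subsequence. The second equation in (6) gives $L^2\ge\mathbb ET^2\ge1-o(1)$. Then $e(s,L)$ is bounded away from zero, which contradicts $e(s,L)=\kappa/\theta^2\to0$. So $s\to\infty$.

Also $\min(L,s)^2/2\le\mathbb ET^2\le\kappa^2/\gamma$, so $L$ is bounded. Therefore $E\ge s-L\to\infty$. Since $D\le1<\sqrt\lambda$, (18) holds for all large $\theta$. ∎

*Proof of Corollary 3.1.* We have just shown that, as $\theta\to\infty$, the solution is stable, $s\to\infty$, and $L$ is bounded. Thus $T/L=1$ with probability tending to one, and $\mathbb ET^2/(\mathbb ET)^2\to1$. By (10),
$$0\le s_0^2-s^2\le\gamma\Big(\frac{\mathbb ET^2}{(\mathbb ET)^2}-1\Big)\to0.$$
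The claim follows from $\Phi(-t)\sim\phi(t)/t$ as $t\to\infty$. ∎
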